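\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\ol}{\overline}
\newcommand{\I}{\infty}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}[3]{#1\,|\,#2\,|\,#3}

\title{A short proof that large cubes have\\ four orthogonal chain decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two partitions of the $n$-cube into the minimum number of chains are \emph{orthogonal} if no two sets lie on a common chain in both.
D\"aubel, J\"ager, M\"utze, and Scheucher obtained four pairwise orthogonal partitions for $n\geq 60$, by combining a product theorem of Spink with computer-generated symmetric chain decompositions in dimensions~7 and~11.
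We give a short and self-contained proof of their theorem, which works for all $n\geq 42$.
The product construction becomes a simple induction, and dimension~11 is replaced by dimension~8.
Both base cases can be verified by hand.
\end{abstract}

\section{Introduction}

The subsets of $[n]:=\{1,\dots,n\}$, ordered by inclusion, form the \emph{$n$-cube}~$Q_n$, and those of size~$k$ form its \emph{$k$th level}.
A chain is \emph{saturated} if the levels it meets are consecutive, and \emph{symmetric} if these levels are $k,k+1,\dots,n-k$ for some~$k$.
A partition of $Q_n$ into symmetric chains is called a \emph{symmetric chain decomposition}, or \emph{SCD}.
De Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk~\cite{BTK} showed that SCDs exist.
Each chain of an SCD meets level $\lfloor n/2\rfloor$, so there are $\binom{n}{\lfloor n/2\rfloor}$ chains, and no chain partition has fewer.

Shearer and Kleitman~\cite{SK} call two partitions of $Q_n$ into this many chains \emph{orthogonal} if no two distinct sets lie on a common chain in both.
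They found two such partitions for $n\geq 2$, and conjectured that there are always $\lfloor n/2\rfloor+1$ pairwise orthogonal ones.
Two SCDs cannot be orthogonal, as $\emptyset$ and $[n]$ lie on the longest chain of each.
They are \emph{almost-orthogonal} if this is the only pair of sets that lies on a common chain in both.
Spink~\cite{Spink} constructed three pairwise almost-orthogonal SCDs in all large dimensions.
D\"aubel, J\"ager, M\"utze, and Scheucher~\cite{DJMS} then constructed four for all $n\geq 60$.

\subsection{Our results}

We give a simpler proof of the latter result, with a smaller threshold.

\begin{theorem}
\label{thm:main}
Let $n\geq 42$.
Then $Q_n$ has four pairwise almost-orthogonal SCDs, and it has four pairwise orthogonal chain decompositions.
\end{theorem}

The only result we use without proof is the classical fact that a product of chains has an SCD~\cite{BTK}.
From now on, `almost-orthogonal' for a family of SCDs is meant pairwise.

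\subsection{Small dimensions}

The proof covers every dimension $7a+8b>0$ with integers $a,b\geq 0$.
In particular, it gives four almost-orthogonal SCDs of~$Q_8$, where three were found in~\cite{DJMS}.
If one also admits the computer-generated family in $Q_{11}$ from~\cite{DJMS} as a base case, then the threshold in Theorem~\ref{thm:main} drops to~21.

\subsection{Proof ideas}

\paragraph{Product construction}
As in~\cite{Spink} and~\cite{DJMS}, we split $[n]$ into blocks and multiply SCDs of the corresponding small cubes.
This partitions $Q_n$ into boxes, which must be cut into chains.
Two of the resulting SCDs can only share pairs of sets that differ by a union of blocks.
If a box has a side with at least three elements that is not a maximal chain, then we can separate all such pairs.
The point is that one cutting step reproduces this hypothesis in all of its pieces, so a single induction suffices.
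In the remaining boxes, one short side determines which SCD may keep such a pair together.

\paragraph{Base cases}
The four SCDs of $Q_7$ are generated by ten chains.
Doubling them settles the three central levels of~$Q_8$, and we then attach the outer levels explicitly.
All of the finite checking fits into two tables with 21~rows in total.

\subsection{Related work}

The proof in~\cite{DJMS} has two ingredients.
One is Spink's product theorem, whose proof in~\cite{Spink} treats products of two, three, and four cubes separately, with cases according to the shapes of the boxes.
The other consists of families in $Q_7$ and~$Q_{11}$, found with a SAT solver, the latter being generated by 84~chains.

Our Lemma~\ref{lem:prod} is the case of Spink's theorem in which all factors are good.
The notion of goodness, the cut in Lemma~\ref{lem:zigzag} (his `partial zigzag decomposition'), and the two ways of splitting a rectangle with a side of size~2 are due to him, and our safe chains correspond to his `very proper' chains.
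Our family in $Q_7$ is the one from~\cite{DJMS}, which we verify in full.
Cyclic symmetry was used to construct SCDs in~\cite{GKS,Spink,DJMS}.
Doubling two SCDs in opposite directions is the Shearer-Kleitman construction as presented in~\cite{Spink}.
What is new here is the induction that replaces the case analysis, and the family in~$Q_8$.
The paper~\cite{DJMS} also contains a separate result on the weaker notion of edge-disjoint SCDs from~\cite{GJMSW}, which we do not treat.

\subsection{Outline of this paper}

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas.
The product lemma is proved in Section~\ref{sec:prod}, and the base cases in Section~\ref{sec:small}.

\section{Product construction implying Theorem~\ref{thm:main}}
\label{sec:main}

A chain is \emph{short} if it has at most two elements.
A family of almost-orthogonal SCDs is \emph{good} if one can \emph{mark} one element of every short chain of every SCD, so that no set is marked for two different SCDs.

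\begin{lemma}
\label{lem:prod}
Let $n=n_1+\dots+n_r$ with all $n_j\geq 4$.
If every $Q_{n_j}$ has a good family of $s$ almost-orthogonal SCDs, then $Q_n$ has $s$ almost-orthogonal SCDs.
\end{lemma}

\begin{lemma}
\label{lem:base}
Both $Q_7$ and $Q_8$ have a good family of four almost-orthogonal SCDs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=7k+b$ with $0\leq b\leq 6$.
As $k\geq 6$, we see from $n=7(k-b)+8b$ that $n$ is a sum of 7s and~8s.
Lemmas~\ref{lem:prod} and~\ref{lem:base} thus give almost-orthogonal SCDs $D_1,\dots,D_4$ of~$Q_n$.

To make them orthogonal, we relocate the empty set as in~\cite{SK,Spink}.
Each $D_i$ has $\binom{n}{\lfloor n/2\rfloor}-\binom{n}{\lfloor n/2\rfloor-1}\geq 14$ short chains, all within the one or two middle levels.
For $i=2,3,4$ in turn, move $\emptyset$ to a short chain of $D_i$ that is disjoint from the chains now containing $\emptyset$ in $D_1,\dots,D_{i-1}$.
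Those chains have at most six elements in the middle levels altogether, so this is possible.
Afterwards, any two of the four chains through $\emptyset$ meet only in~$\emptyset$, and nothing has changed for pairs of nonempty sets.
\end{proof}

\section{Decomposing boxes}
\label{sec:prod}

Partition $[n]$ into \emph{blocks} $X_1,\dots,X_r$ of sizes $n_1,\dots,n_r\geq 4$.
A \emph{jump} is a pair of sets $x\subsetneq y$ such that $y\setminus x$ is a union of blocks.

Divide the blocks into groups, and for each group take a saturated chain of subsets of the union of that group.
The product of these chains, viewed as a subposet of~$Q_n$, is a \emph{box}, and the chains are its \emph{sides}.
A box is \emph{symmetric} if the sizes of its smallest and largest set add up to~$n$.
As products of chains have SCDs, every symmetric box can be partitioned into symmetric chains of~$Q_n$.

A side is \emph{safe} if it contains no jump.
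It is \emph{full} if it runs from $\emptyset$ to the union of its group, and these two sets form its only jump.
A full side has at least five elements.
If $(x,y)$ is a jump in a box, then on each side the components of $x$ and $y$ are equal or form a jump.
In particular, a box with only safe sides contains no jump.

\subsection{Two auxiliary lemmas}

\begin{lemma}
\label{lem:zigzag}
Let $C$ and $F$ be two sides of a symmetric box, where $F$ is full, and $C$ is either full or safe with at least three elements.
Then the box can be partitioned into three symmetric boxes, obtained by replacing $C\times F$ with $Z_1$, with $Z_2$, and with $C'\times F'$, such that
\begin{itemize}
\item $Z_1$, $Z_2$, and $F'$ have at least three elements each;
\item $Z_2$, $C'$, and $F'$ are safe;
\item $Z_1$ is safe if $C$ is safe, and full if $C$ is full.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $C$ with $\{0,\dots,p\}$ and $F$ with $\{0,\dots,q\}$, where $p\geq 2$ and $q\geq 4$.
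Partition $C\times F$ into the following parts; see Figure~\ref{fig:zigzag}:
\begin{align*}
Z_1&:=\big((0,0),\ (1,0),\dots,(1,q-1),\dots,(p,q-1),\ (p,q)\big),\\
Z_2&:=\big((0,1),\dots,(0,q),\dots,(p-1,q)\big),\\
C'\times F'&:=\{2,\dots,p\}\times\{0,\dots,q-2\}.
\end{align*}
In each part, the ranks of the smallest and largest element add up to $p+q$, so the three boxes are symmetric.
The claim about the sizes is clear.

The only possible jumps in $C\times F$ go from $(a,0)$ to $(a,q)$, from $(0,b)$ to $(p,b)$, or from $(0,0)$ to $(p,q)$, and the last two kinds are jumps exactly if $C$ is full.
In $Z_2$ the first coordinate is never~$p$ and the second is never~0, so $Z_2$ is safe.
Similarly, $C'$ and $F'$ are safe.
In~$Z_1$, only $(p,q)$ has second coordinate~$q$, and only $(0,0)$ has first coordinate~0.
So a jump of one of the first two kinds in $Z_1$ would involve $(p,0)$, which is not in~$Z_1$.
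\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\fill[gray!25,rounded corners] (1.7,-.3) rectangle (3.3,2.3);
\draw[very thick] (0,0)--(1,0)--(1,3)--(3,3)--(3,4);
\draw[very thick,dashed] (0,1)--(0,4)--(2,4);
\foreach \x in {0,...,3} \foreach \y in {0,...,4} \fill (\x,\y) circle (3pt);
\node[left] at (0,0) {$(0,0)$};
\node[right] at (3,4) {$(p,q)$};
\node[right] at (3.1,3) {$Z_1$};
\node[left] at (-.1,2.5) {$Z_2$};
\node[right] at (3.3,1) {$C'\times F'$};
\end{tikzpicture}
\caption{The partition from Lemma~\ref{lem:zigzag} for $p=3$ and $q=4$.}
\label{fig:zigzag}
\end{figure}

\begin{lemma}
\label{lem:safe}
Suppose that every side of a symmetric box is safe or full, and that some safe side has at least three elements.
Then the box can be partitioned into symmetric chains that contain no jumps.
\end{lemma}

\begin{proof}
We use induction on the number of full sides.
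If there are none, then any partition into symmetric chains works.
Otherwise, apply Lemma~\ref{lem:zigzag} to a safe side with at least three elements and a full side.
Each of the three resulting boxes has one full side fewer, and again satisfies the hypothesis, by means of $Z_1$, $Z_2$, or~$F'$, respectively.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prod}}

For each $j$, let $D_{1,j},\dots,D_{s,j}$ be a good family of SCDs on the block~$X_j$.
Fix $i\in[s]$.
The symmetric boxes $C_1\times\dots\times C_r$ with $C_j\in D_{i,j}$ partition~$Q_n$.
A side $C_j$ is full if it is the longest chain of~$D_{i,j}$, and safe otherwise.
We refine these boxes to an SCD $D_i$ with the following property:
\begin{itemize}
\item[$(*)$] If a jump $(x,y)\neq(\emptyset,[n])$ lies on a chain of~$D_i$, and $X_j$ is the first block not contained in $y\setminus x$, then $x\cap X_j$ is marked for~$D_{i,j}$.
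\end{itemize}

A box with no full side contains no jump, and a box with a safe side that is not short is handled by Lemma~\ref{lem:safe}.
So consider a box in which all sides are full or short, and at least one is full.
As long as there are two full sides, we apply Lemma~\ref{lem:zigzag} to them.
The boxes involving $Z_2$ and $F'$ are handled by Lemma~\ref{lem:safe}, and we continue with the box that has the full side~$Z_1$.
We are left with the product of one full side~$F$ and the original short sides.

If there are no short sides, then $F$ is a symmetric chain whose only jump is $(\emptyset,[n])$.
Otherwise, let $C_j$ be the first short side, and let $u$ be its marked element.
If $C_j=\{u,v\}$ has two elements, then we split $F\times C_j$ into two saturated chains.
One is $F\times\{u\}$, extended by $(\max F,v)$ if $u\subset v$, and by $(\min F,v)$ if $v\subset u$.
The other is the rest of $F\times\{v\}$.
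This splits the box into two symmetric boxes.
Finally, we partition the one or two boxes into symmetric chains arbitrarily.

A jump $(x,y)$ on one of these chains is constant on every short side, so on $F$ it goes from $\min F$ to $\max F$.
Hence $X_j$ is the first block not contained in $y\setminus x$.
Moreover, $x\cap X_j=u$, since $(\min F,v)$ and $(\max F,v)$ were separated if $v$ exists.
This proves~$(*)$.

Now suppose that $x\subsetneq y$ lie on a common chain in both $D_i$ and~$D_{i'}$, where $i\neq i'$.
For every~$j$, the sets $x\cap X_j$ and $y\cap X_j$ lie on a common chain in both $D_{i,j}$ and~$D_{i',j}$, so they are equal, or they are $\emptyset$ and~$X_j$.
Thus $(x,y)$ is a jump.
If it were different from $(\emptyset,[n])$, then by~$(*)$ one set would be marked for both $D_{i,j}$ and $D_{i',j}$ for some~$j$, which is impossible.
So $D_1,\dots,D_s$ are almost-orthogonal.
\qed

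\section{Proof of Lemma~\ref{lem:base}}
\label{sec:small}

We use the ground set $\ZZ_7$ for~$Q_7$ and $\ZZ_7\cup\{\I\}$ for~$Q_8$, and we write sets without braces and commas.
The \emph{translate} of a set or chain by $t\in\ZZ_7$, denoted by appending `$+t$', is obtained by adding $t$ to all elements other than~$\I$.
Orbits are taken with respect to translation.
We write $\ch{x}{w}{z}$ for the chain that starts at the set~$x$, gains the letters of the word~$w$ one at a time, and ends at the complement of~$z$.
Complementing all sets of this chain exchanges $x$ and $z$ and reverses~$w$.
For an SCD~$D$, we let $\ol{D}$ be the SCD obtained by complementing all sets.

Let $D$ be an SCD of~$Q_m$ and let $|x|<m/2$.
The \emph{word of $D$ at~$x$} lists, in order, the $m-2|x|$ elements gained along the chain through $x$ between the levels $|x|$ and $m-|x|$.
Two words at $x$ \emph{clash} if they have nonempty prefixes with the same set of letters, where for $x=\emptyset$ only proper prefixes count.
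For instance, $234$ and $325$ clash, while $234$ and $352$ do not.

\begin{observation}
\label{obs:clash}
If $A,\ol A,B,\ol B$ are SCDs of $Q_m$ that are not almost-orthogonal, then two of them have a pair $x\subsetneq y$ with $|x|+|y|\leq m$ and $(x,y)\neq(\emptyset,[m])$ on a common chain, and their words at $x$ clash.
\end{observation}

Indeed, complementing an offending pair if necessary ensures $|x|+|y|\leq m$, and then $y\setminus x$ is the set of letters of a prefix of both words.

\subsection{The 7-cube}

Consider the following chains, which are those of~\cite{DJMS} up to translation:
\[
\begin{array}{c|ccccc}
 & a & b & c & d & e\\ \hline
A & \ch{0}{12345}{6} & \ch{02}{345}{16} & \ch{03}{145}{26} & \ch{014}{2}{356} & \ch{024}{5}{136}\\
B & \ch{0}{24156}{3} & \ch{01}{352}{46} & \ch{03}{465}{12} & \ch{012}{5}{346} & \ch{015}{6}{234}
\end{array}
\]
Let $A$ and $B$ consist of all translates of the chains in the respective row.
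We attach $\emptyset$ and $\ZZ_7$ to the chain $a$ in~$A$, and to the chain $a+1$ in~$B$.

The nonempty sets $x$ in Table~\ref{tab:7} represent the nine orbits in levels 1 to~3, all of size~7.
Each subscript names the chain, or complemented chain, of which a translate passes through~$x$.
For example, the chain $b$ of $A$ passes through $023$ and continues with~4, so translating by $-2$ gives the entry $2_b$ in row~$015$.
The five chains in a row above have nine sets in levels 1 to~3, and so do their complements.
In each column these nine sets fall into nine different orbits.
Hence $A$ and $B$ cover every set exactly once, i.e., they are SCDs.
No two words in a row of the table clash, so $A,\ol A,B,\ol B$ are almost-orthogonal by Observation~\ref{obs:clash} and translation invariance.

\begin{table}[ht]
\[
\begin{array}{l|llll}
x & A & \ol A & B & \ol B\\ \hline
\emptyset & 0123456 & 6543210 & 1352604 & 4062531\\ \hline
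0   & 12345_a & 65432_a & 24156_a & 32516_a\\ \hline
01  & 234_a & 654_a & 352_b & 453_c\\
02  & 345_b & 654_b & 415_a & 516_b\\
03  & 145_c & 652_c & 465_c & 251_a\\ \hline
012 & 3_a & 6_a & 5_d & 4_e\\
013 & 4_c & 6_b & 5_b & 2_d\\
014 & 2_d & 6_c & 3_c & 5_c\\
015 & 2_b & 4_d & 6_e & 3_a\\
024 & 5_e & 6_e & 1_a & 3_b
\end{array}
\]
\caption{The words of the four SCDs of~$Q_7$.}
\label{tab:7}
\end{table}

The short chains are the translates of $d$ and~$e$, and their complements.
We mark their smaller sets in $A$ and~$B$, and their larger sets in $\ol A$ and~$\ol B$.
As $014,024,012,015$ lie in different orbits, no set is marked twice, so the family is good.

\subsection{The 8-cube}

We construct SCDs $A'$ and $B'$ of $Q_8$ from the middle outwards.

\paragraph{Levels 3 to 5}
Replace every chain $(x_0,\dots,x_k)$ of $A$ and of $B$ by the two symmetric chains
\[
(x_0,\ x_0\cup\{\I\},\dots,x_k\cup\{\I\})\qquad\text{and}\qquad(x_1,\dots,x_k),
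\]
and keep only the sets in levels 3 to~5.
This defines $A'$ and $B'$ on these levels, in a translation-invariant way.

Suppose that $x\subsetneq y$ in these levels lie on a common chain in two of $A',\ol{A'},B',\ol{B'}$.
Then the nonempty sets $x\setminus\{\I\}$ and $y\setminus\{\I\}$ lie on a common chain in the corresponding two SCDs of~$Q_7$, so they are equal, and $y=x\cup\{\I\}$.
In $A'$ and~$B'$, such a pair occurs only if $x$ is the smaller set of a short chain of $A$ or~$B$, respectively.
By complementation, in $\ol{A'}$ and $\ol{B'}$ it occurs only if $x$ is the larger set of a short chain of $\ol A$ or~$\ol B$.
So $x$ is marked twice in~$Q_7$, a contradiction.

The one-element chains of $A'$ and $B'$ are the larger sets of the short chains of $A$ and~$B$.
They are distinct, since $356,136,346,234$ lie in the different orbits of $015,024,013,012$.
None of them contains~$\I$, while all one-element chains of $\ol{A'}$ and $\ol{B'}$ do.
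These will be the only short chains, so the marking required for goodness exists.

\paragraph{Levels 2 and 6}
We extend some of the three-element chains to the following chains and all their translates.
The chain of $A$ or $B$ from which each one arises is given in brackets.
\[
\begin{array}{c|ll|ll}
 & A' & & B' & \\ \hline
f & \ch{01}{2346}{5\I} & [a]   & \ch{01}{\I356}{24} & [b]\\
g & \ch{02}{\I345}{16} & [b]   & \ch{02}{1\I54}{36} & [d]\\
h & \ch{03}{4\I51}{26} & [d+3] & \ch{03}{5416}{2\I} & [a+3]\\
i & \ch{0\I}{3142}{56} & [c]   & \ch{0\I}{5261}{34} & [a+5]
\end{array}
\]
In each column, the four sets in level~3 lie in different orbits, so no chain is extended twice.
The sets before the first bar represent the four orbits of level~2, and so do the sets after the second bar.
Thus levels 2 and~6 are covered exactly once.

\paragraph{Levels 1 and 7}
We extend eight different five-element chains, named in brackets, as follows:
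\[
\begin{array}{ll|ll}
A' & & B' & \\ \hline
(\ch{0}{5\I1236}{4})+t,\ \ t\neq 0 & [g+5+t] & (\ch{0}{42153\I}{6})+t,\ \ t\neq 3 & [h+4+t]\\
\ch{0}{612354}{\I} & [f+6] & \ch{3}{054162}{\I} & [h]\\
\ch{\I}{516203}{4} & [i+5] & \ch{\I}{641503}{2} & [i+6]
\end{array}
\]
In each column, every element of the ground set occurs once before the first bar and once after the second bar.
Finally, we attach the empty set and the ground set to $\ch{0}{612354}{\I}$ in~$A'$, and to $\ch{2}{64305\I}{1}$ (the chain with $t=2$) in~$B'$.
This completes the two SCDs.

\begin{table}[ht]
\[
\begin{array}{l|llll}
x & A' & \ol{A'} & B' & \ol{B'}\\ \hline
\emptyset & 0612354\I & \I4532160 & 264305\I1 & 1\I503462\\ \hline
0  & 612354  & 2654\I1 & 42153\I & \I46235\\
1  & 6\I2340 & 3065\I2 & 53264\I & \I50346\\
2  & 0\I3451 & 4106\I3 & 64305\I & 305146\\
3  & 1\I4562 & 5210\I4 & 054162  & \I02561\\
4  & 2\I5603 & 302615  & 16520\I & \I13602\\
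\I & 516203  & 453216  & 641503  & 261450\\ \hline
01  & 2346_f  & 4635_i  & \I356_f & 5362_i\\
02  & \I345_g & 654\I_g & 1\I54_g & 431\I_f\\
03  & 4\I51_h & 26\I5_h & 5416_h  & 12\I5_g\\
0\I & 3142_i  & 1654_f  & 5261_i  & 4623_h
\end{array}
\]
\caption{The words of the four SCDs of~$Q_8$ at sets of size at most~2.}
\label{tab:8}
\end{table}

\paragraph{Almost-orthogonality}
By Observation~\ref{obs:clash}, we only need to consider pairs $x\subsetneq y$ with $|x|+|y|\leq 8$.
If $|x|\geq 3$, then both sets lie in levels 3 to~5, and this case was excluded above.
For $|x|\leq 2$ the words are listed in Table~\ref{tab:8}.
The omitted rows $x=5$ and $x=6$ are translates of the row $x=1$, and every omitted row with $|x|=2$ is a translate of one of the last four rows.
No two words in a row clash.
Hence $A',\ol{A'},B',\ol{B'}$ form a good family of almost-orthogonal SCDs of~$Q_8$.
\qed

\begin{thebibliography}{9}

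\bibitem{BTK}
N.~G. de Bruijn, C.~van Ebbenhorst Tengbergen, and D.~Kruyswijk.
On the set of divisors of a number.
\emph{Nieuw Arch. Wiskunde (2)}, 23:191--193, 1951.

\bibitem{DJMS}
K.~D\"aubel, S.~J\"ager, T.~M\"utze, and M.~Scheucher.
On orthogonal symmetric chain decompositions.
\emph{Electron. J. Combin.}, 26(3):P3.64, 2019. arXiv:1810.09847.

\bibitem{GJMSW}
P.~Gregor, S.~J\"ager, T.~M\"utze, J.~Sawada, and K.~Wille.
Gray codes and symmetric chains.
arXiv:1802.06021, 2018.

\bibitem{GKS}
J.~Griggs, C.~E. Killian, and C.~D. Savage.
Venn diagrams and symmetric chain decompositions in the Boolean lattice.
\emph{Electron. J. Combin.}, 11(1):R2, 2004.

\bibitem{SK}
J.~Shearer and D.~J. Kleitman.
Probabilities of independent choices being ordered.
\emph{Stud. Appl. Math.}, 60:271--276, 1979.

\bibitem{Spink}
H.~Spink.
Orthogonal symmetric chain decompositions of hypercubes.
arXiv:1706.08545, 2017.

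\end{thebibliography}

\end{document}
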